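\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,top=3cm,bottom=3cm,inner=2.5cm,outer=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\roman*),itemsep=0ex}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\co}{\colon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathrm{I}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\COC}{\mathsf{COC}}
\newcommand{\RIG}{\mathsf{RIG}}
\newcommand{\SMCAT}{\mathsf{SMCAT}}
\newcommand{\Psh}{\mathsf{P}}
\newcommand{\Sym}{\mathsf{S}}
\newcommand{\Der}{\mathsf{Der}}
\newcommand{\Pre}{\mathsf{Pre}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\colim}{colim}

\begin{document}

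\title{Coexponentiable Symmetric 2-Rigs: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Symmetric 2-rigs, exponentiability, dualizability, derivations.}
\subjclass[2020]{18N10, 18M05, 18E35}

\begin{abstract}
Anel, Fiore, and Gambino showed that the coexponentiable symmetric 2-rigs are
exactly those whose underlying cocomplete category is dualizable or,
equivalently, a deformation retract of a category of presheaves on a small
category. We give an elementary proof. Necessity comes from computing the
tangent space of one coexponential at one point, and sufficiency from writing
down coexponentials by generators and relations. No pseudomonads, codescent
diagrams, or bilimit arguments are needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Symmetric 2-rigs stand to cocomplete categories as commutative algebras stand
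to modules. They are the cocomplete symmetric monoidal categories whose
multiplication preserves colimits in each variable, and their coproduct is the
tensor product of cocomplete categories. A symmetric 2-rig $R$ is called
coexponentiable when $R\otimes(-)$ has a left biadjoint on the 2-category
$\RIG$ of symmetric 2-rigs. For commutative algebras over a ring, the
corresponding property singles out the finitely generated projective ones. This
is due to Niefield~\cite{Niefield} and was extended to rigs by Niefield and
Wood~\cite{NW}. The categorified statement, conjectured by Joyal, was proved by
Anel, Fiore, and Gambino~\cite[Theorem~4.10 and Corollary~4.11]{AFG}.

\begin{thm*}
For a symmetric 2-rig $R$, the following are equivalent: $R$ is
coexponentiable; $R$ is dualizable as a cocomplete category; $R$ is, as a
cocomplete category, a deformation retract of a presheaf category over a small
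category.
\end{thm*}

The proof in~\cite{AFG} rests on the symmetric algebra biadjunction between
cocomplete categories and 2-rigs, which is shown to be pseudomonadic by means
of a pseudodistributive law and Beck's theorem for pseudomonads. For necessity,
it establishes that tensoring with $R$ preserves bilimits of cocomplete
categories, presents every cocomplete category as a bicolimit of presheaf
categories, and deduces that $R$ is nuclear, hence dualizable, hence a retract.
For sufficiency, it resolves an arbitrary 2-rig by a codescent diagram of
symmetric algebras and takes a bicolimit of coexponentials in $\RIG$.

Our purpose is to prove the same theorem, in the same generality, without this
apparatus. The idea is best seen for an algebra $R$ over a commutative ring
$k$. Suppose that $T\mapsto R\otimes T$ is represented by an algebra $L$, with
universal element $\sum_{j=1}^n r_j\otimes l_j$, and fix a point $p\co L\to k$.
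Comparing $T=k[\varepsilon]/(\varepsilon^2)$ with $T=k$ shows that
\[
d\longmapsto \textstyle\sum_j d(l_j)\,r_j
\]
is a bijection from the derivations $L\to k$ at $p$ onto $R$. This bijection is
linear and factors through $k^n$, so $R$ is a retract of $k^n$. We show that
the argument works for 2-rigs once the finite sum is replaced by a small
colimit (Proposition~\ref{prop:necessary}). It produces the retraction
directly, and it uses just one coexponential, tested against just two 2-rigs.
For the converse, we spell out a morphism $S\to R\otimes T$ as objects, maps,
and relations in $T$, and adjoin these freely
(Proposition~\ref{prop:sufficient}). Both directions draw on a single lemma
about ordinary categories of fractions (Lemma~\ref{lem:loc}).

Several ingredients come from earlier work. The description of tangent vectors
by dual numbers is classical, and we claim no novelty for the argument over
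rings. Tangent constructions and derivations for 2-rigs are studied
in~\cite{BrandenburgThesis,LT}. The 2-rig of dual sets is taken
from~\cite[Example~4.15]{AFG}, where it illustrates the theorem but plays no
part in its proof. Writing a coevaluation as a small colimit of pure tensors is
the device of~\cite[Theorem~3.8]{AFG}, see also~\cite{Ramzi}; here we apply it
to the universal element of a coexponential. Lemmas~\ref{lem:loc}
and~\ref{lem:adjoin} are variants of the monoidal localisations of
Day~\cite{DayLoc} and of the coinserters of
Brandenburg~\cite{BrandenburgColim}, and our presentation of coexponentials
imitates the usual construction of Weil restrictions~\cite[\S7.6]{BLR}. Beyond
the standard facts recalled in Section~\ref{sec:prelim}, everything is proved
below.

\subsubsection*{Outline of the paper}
Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:coc} treats
localisations and retracts of presheaf categories. Section~\ref{sec:rig} proves
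the theorem.

\section{Preliminaries}
\label{sec:prelim}

\subsection*{Categories}

We keep the size conventions of~\cite{AFG}. Fix regular cardinals
$\lambda>\kappa>\aleph_0$. \emph{Small} means of size less than $\kappa$, while
\emph{sets} and \emph{categories} have size less than $\lambda$ (for
categories, up to equivalence). Categories need not be locally small. As
in~\cite{AFG}, the functors between two categories are taken to form a category
again. This amounts to $\lambda$ being a strong limit, and keeps all our
constructions within the size bound. We write $T^A$ for a functor category,
$\Set$ for the category of small sets, and $X\cdot t$ for the copower of an
object $t$ by a small set $X$.

Let $W$ be a set of maps in a category $C$ with finite colimits. Suppose that
$W$ contains the identities, is closed under composition, is stable under
pushout, and contains the coequalizer of $f,f'$ whenever $fw=f'w$ for some
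$w\in W$. Then $W$ admits a calculus of left
fractions~\cite[Chapter~I, \S2]{GZ}. Thus, the universal functor
$q\co C\to C[W^{-1}]$ inverting $W$, which is bijective on objects, satisfies
\begin{equation}\label{eq:fractions}
C[W^{-1}](qx,qy)\ \cong\ \colim_{(y\to y')\in y/W}\, C(x,y'),
\end{equation}
where $y/W$ is the full subcategory of $y/C$ spanned by the maps in $W$.

\subsection*{Cocomplete categories}

Let $\COC$ be the 2-category of categories with small colimits, functors
preserving them, and natural transformations. It is symmetric monoidal closed,
with unit $\Set$; see~\cite[\S6.5]{Kelly} and~\cite{HP}. The internal hom
$[C,T]$ is the category of cocontinuous functors, and we put $C^*=[C,\Set]$.
The tensor product is the target of a universal separately cocontinuous functor
$\boxtimes\co C\times D\to C\otimes D$. If $\sigma\co C\to P$ and
$\rho\co P\to C$ in $\COC$ satisfy $\rho\sigma\cong\id_C$, then $\sigma$ is a
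\emph{pseudo-section} of $\rho$ and $C$ is a \emph{deformation retract} of $P$.

For a category $A$, the closure $\Psh A$ of the representable presheaves under
small colimits is the free cocompletion of $A$: restriction gives
$[\Psh A,T]\simeq T^A$~\cite[\S5.7]{Kelly}. For small $A$ we have
$\Psh A=\Set^{A^\op}$. Every object of $\Psh A$ is the colimit of a single
small diagram of representables. Indeed, the presheaves presented by small sets
of generators and relations are closed under small coproducts and coequalizers,
and such a presentation is a diagram with one object for each generator and one
span for each relation.

\subsection*{Symmetric 2-rigs}

From now on, \emph{2-rig} means symmetric 2-rig. The \emph{morphisms} of $\RIG$
are the cocontinuous symmetric strong monoidal functors, and its 2-cells are
the monoidal transformations. Dropping colimits from these definitions gives
the 2-category $\SMCAT$. For $M\in\SMCAT$, convolution~\cite{DayConv} makes
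$\Psh M$ a 2-rig, and restriction is an equivalence~\cite{IK}
\begin{equation}\label{eq:convolution}
\RIG(\Psh M,T)\ \simeq\ \SMCAT(M,T).
\end{equation}
In particular, $\RIG(\Psh\Sym A,T)\simeq T^A$, where $\Sym A$ is the free
symmetric monoidal category on a category $A$. We write $\Set[x]$ for the free
2-rig $\Psh\Sym 1$ on one object.

The tensor product of two symmetric pseudomonoids in a symmetric monoidal
bicategory is their bicategorical coproduct~\cite[Theorem~5.2]{Schappi}, so the
coproduct of 2-rigs $R$ and $T$ is $R\otimes T$. A \emph{coexponential}
$R\rhd S$ is therefore a 2-rig $L$ with a morphism $F\co S\to R\otimes L$ such
that
\[
\RIG(L,T)\to\RIG(S,R\otimes T),\qquad h\mapsto (R\otimes h)\,F,
\]
is an equivalence for every 2-rig $T$. The 2-rig $R$ is \emph{coexponentiable}
when $R\rhd S$ exists for every $S$.

\section{Localisations and dualizability}
\label{sec:coc}

\subsection*{Localisations}

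\begin{lem}\label{lem:loc}
Let $\K$ be $\COC$ or $\RIG$, let $C\in\K$, and let $\Sigma$ be a set of maps
in $C$. There is a morphism $q\co C\to C_\Sigma$ in $\K$, bijective on objects,
such that, for every $T\in\K$, composition with $q$ identifies
$\K(C_\Sigma,T)$ with the full subcategory of $\K(C,T)$ spanned by the
morphisms inverting $\Sigma$.
\end{lem}

\begin{proof}
Call a morphism $h\co C\to T$ of $\K$ a \emph{test} if it inverts $\Sigma$, and
let $W\supseteq\Sigma$ consist of the maps inverted by every test. Since tests
preserve pushouts and coequalizers, \eqref{eq:fractions} applies to
$C_\Sigma=C[W^{-1}]$. The subcategory $y/W$ is closed under small colimits in
$y/C$, because it consists of the objects that the cocontinuous functor
$y/C\to hy/T$ sends to an initial object for every test $h$. Hence $y/W$ is
$\kappa$-filtered, and the colimit in~\eqref{eq:fractions} commutes with small
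limits of sets. So each $C_\Sigma(q-,qy)$ turns small colimits into limits;
that is, $q$ preserves small colimits.

Every family of objects of $C_\Sigma$ comes from $C$ and,
by~\eqref{eq:fractions}, so does every parallel pair, up to isomorphism. Thus
$C_\Sigma$ has small coproducts and coequalizers, and a functor $g$ out of
$C_\Sigma$ is cocontinuous whenever $gq$ is. As tests invert $W$, this settles
the case $\K=\COC$.

If $\K=\RIG$, then $W$ is also closed under tensor products. Since
$q^n\co C^n\to C_\Sigma^n$ is the localisation at $W^n$, the symmetric monoidal
structure of $C$ descends to $C_\Sigma$, making $q$ strict. The monoidal
structures of tests, and the monoidal transformations between them, descend
likewise. Finally, $qx\otimes(-)$ is cocontinuous because its composite with
$q$ is $q(x\otimes-)$.
\end{proof}

The lemma lets us universally \emph{impose} any family of conditions of the
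following kinds on a morphism $h\co C\to T$:
\begin{itemize}
\item that $h$ invert a given map;
\item that $h$ identify two given parallel maps (invert their coequalizer);
\item that $hk$ be cocontinuous, for a given functor $k$ from a cocomplete
category to $C$ (invert the comparison maps
$\colim_j k(b_j)\to k(\colim_j b_j)$).
\end{itemize}

\begin{cor}\label{cor:tensors}
For cocomplete categories $C$ and $D$, every object of $C\otimes D$ is
isomorphic to $\colim_{j\in J}c_j\boxtimes d_j$ for some small diagram
$(c_\bullet,d_\bullet)\co J\to C\times D$.
\end{cor}

\begin{proof}
Impose on $\Psh(C\times D)$ that the Yoneda embedding become separately
cocontinuous. The result has the universal property of $C\otimes D$, and $q$ is
cocontinuous and surjective on objects.
\end{proof}

\subsection*{Retracts of presheaf categories}

\begin{lem}\label{lem:power}
For a small category $J$ and a cocomplete category $T$, the cocontinuous
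functor $\Set^J\otimes T\to T^J$ given by $X\boxtimes t\mapsto X(-)\cdot t$ is
an equivalence.
\end{lem}

\begin{proof}
The cocontinuous functor $Y\mapsto\int^{j}J(j,-)\boxtimes Y(j)$ is
pseudo-inverse to it, by the Yoneda isomorphisms
$\int^j J(j,-)\cdot Y(j)\cong Y$ and
$\int^j J(j,-)\boxtimes(X(j)\cdot t)\cong X\boxtimes t$.
\end{proof}

For cocomplete categories $C$ and $T$, define a cocontinuous functor,
pseudonatural in both, by
\[
\Theta_{C,T}\co C\otimes T\to[C^*,T],\qquad
c\boxtimes t\mapsto\big(\varphi\mapsto\varphi(c)\cdot t\big).
\]
For $u\in C\otimes L$ and $\varphi\in L^*$, put
$\langle u,\varphi\rangle=(C\otimes\varphi)(u)$, regarded as an object of
$C\simeq C\otimes\Set$. If $u\cong\colim_j c_j\boxtimes l_j$ then, naturally
in $\varphi$,
\begin{equation}\label{eq:contraction}
\langle u,\varphi\rangle\ \cong\ \colim_j\varphi(l_j)\cdot c_j.
\end{equation}
Recall that $C$ is \emph{dualizable} if there are $D\in\COC$, a coevaluation
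$\Set\to C\otimes D$, and an evaluation $e\co D\otimes C\to\Set$ whose two
triangle composites are isomorphic to identities. The coevaluation amounts to
an object $u\cong\colim_j c_j\boxtimes d_j$, and the two composites are
\begin{equation}\label{eq:triangles}
c\mapsto\colim_j e(d_j\boxtimes c)\cdot c_j,
\qquad
d\mapsto\colim_j e(d\boxtimes c_j)\cdot d_j.
\end{equation}

The equivalence of \ref{it:retract} and \ref{it:dual} below
is~\cite[Theorem~3.8]{AFG}. Condition~\ref{it:section} is what a coexponential
will provide, and condition~\ref{it:theta} is what we need in order to build
one.

\begin{prop}\label{prop:dual}
For a cocomplete category $C$, the following are equivalent.
\begin{enumerate}
\item\label{it:section} For some $L\in\COC$ and $u\in C\otimes L$, the functor
$\langle u,-\rangle\co L^*\to C$ has a cocontinuous pseudo-section.
\item\label{it:retract} $C$ is a deformation retract of $\Set^J$ for some small
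category $J$.
\item\label{it:theta} $\Theta_{C,T}$ is an equivalence for every $T\in\COC$.
\item\label{it:dual} $C$ is dualizable.
\end{enumerate}
\end{prop}

\begin{proof}
\ref{it:section}$\Rightarrow$\ref{it:retract}. By Corollary~\ref{cor:tensors}
and~\eqref{eq:contraction}, $\langle u,-\rangle$ factors as
$L^*\to\Set^J\to C$, through the cocontinuous functors
$\varphi\mapsto\varphi(l_\bullet)$ and $X\mapsto\colim_j X(j)\cdot c_j$.

\ref{it:retract}$\Rightarrow$\ref{it:theta}. The equivalence
$(\Set^J)^*\simeq\Psh J$ sends evaluation at $j$ to $J(-,j)$. It identifies
$\Theta_{\Set^J,T}$ with the equivalence of Lemma~\ref{lem:power}. By
pseudonaturality, $\Theta_{C,T}$ is a retract of $\Theta_{\Set^J,T}$ up to
isomorphism, and so is an equivalence too.

\ref{it:theta}$\Rightarrow$\ref{it:dual}. Take $D=C^*$ and
$e(d\boxtimes c)=d(c)$, and choose $u\cong\colim_j c_j\boxtimes d_j$ with
$\Theta_{C,D}(u)\cong\id_D$. The second functor in~\eqref{eq:triangles} is
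$\Theta_{C,D}(u)$. Calling the first one $E$, we have
\[
d(Ec)\ \cong\ \colim_j d_j(c)\times d(c_j)\ \cong\ \Theta_{C,D}(u)(d)(c)\
\cong\ d(c)
\]
naturally in $d$ and $c$. Thus $\Theta_{C,\Set}\,E\cong\Theta_{C,\Set}$, whence
$E\cong\id_C$.

\ref{it:dual}$\Rightarrow$\ref{it:section}. By the first triangle identity,
$c\mapsto e(-\boxtimes c)$ is a pseudo-section of
$\langle u,-\rangle\co D^*\to C$.
\end{proof}

\section{Derivations, presentations, and coexponentiability}
\label{sec:rig}

We prove the theorem of the introduction in a slightly sharper form.

\begin{thm}\label{thm:main}
For a 2-rig $R$, the following are equivalent.
\begin{enumerate}
\item $R$ is coexponentiable in $\RIG$.
\item The coexponential $R\rhd\Set[x]$ exists.
\item $R$ is a deformation retract in $\COC$ of a presheaf category over a
small category.
\item $R$ is dualizable in $\COC$.
\end{enumerate}
\end{thm}

The implication (i)$\Rightarrow$(ii) is trivial, and
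(iii)$\Leftrightarrow$(iv) is part of Proposition~\ref{prop:dual}.
Propositions~\ref{prop:necessary} and~\ref{prop:sufficient} supply
(ii)$\Rightarrow$(iii) and (iii)$\Rightarrow$(i).

\subsection*{Derivations}

The 2-rig of \emph{dual sets} $\Set[\varepsilon]$ is the 2-rig of
$\mathbb N$-graded small sets, truncated above degree one. Its underlying
category is $\Set\times\Set$, its unit is $(1,\emptyset)$, and
\[
(X_0,X_1)\otimes(Y_0,Y_1)=(X_0\times Y_0,\ X_1\times Y_0+X_0\times Y_1).
\]
The projection to degree zero is a morphism of 2-rigs. So a morphism
$f\co L\to\Set[\varepsilon]$ has components $f_0\in\RIG(L,\Set)$ and
$f_1\in L^*$.

\begin{prop}\label{prop:necessary}
If $R\rhd\Set[x]$ exists, then $R$ is a deformation retract in $\COC$ of a
presheaf category over a small category.
\end{prop}

\begin{proof}
Let $L=R\rhd\Set[x]$ and let $u\in R\otimes L$ be the image of $x$. Then
$f\mapsto(R\otimes f)(u)$ is an equivalence $\RIG(L,T)\to R\otimes T$ for every
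2-rig $T$. Take $T=\Set$ and $T=\Set[\varepsilon]$. By Lemma~\ref{lem:power},
the two projections identify $R\otimes\Set[\varepsilon]$ with $R\times R$, so
we obtain equivalences
\begin{align*}
\RIG(L,\Set)&\to R, & p&\mapsto\langle u,p\rangle,\\
\RIG(L,\Set[\varepsilon])&\to R\times R, &
f&\mapsto\big(\langle u,f_0\rangle,\langle u,f_1\rangle\big).
\end{align*}
Hence $f\mapsto(f_0,\langle u,f_1\rangle)$ is an equivalence
$\RIG(L,\Set[\varepsilon])\to\RIG(L,\Set)\times R$.

As $R$ is non-empty, there is a morphism $p\co L\to\Set$. Let $\Der$ be the
category of morphisms $f\co L\to\Set[\varepsilon]$ with $f_0=p$ as monoidal
functors, and of monoidal transformations that are the identity in degree zero.
By transport of structure, any $f$ with $f_0\cong p$ in $\RIG(L,\Set)$ is
isomorphic to an object of $\Der$. Therefore the composite
\begin{equation}\label{eq:tangent}
\Der\xrightarrow{\ f\mapsto f_1\ }L^*\xrightarrow{\ \langle u,-\rangle\ }R
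\end{equation}
is an equivalence.

Explicitly, an object of $\Der$ is a \emph{derivation at $p$}: a functor
$d\in L^*$ with $d(\one)=\emptyset$ and a natural isomorphism
\[
d(y)\times p(z)+p(y)\times d(z)\ \cong\ d(y\otimes z),
\]
subject to the degree-one parts of the associativity, unit, and symmetry
axioms. Maps are natural transformations commuting with these isomorphisms.
Each side of the isomorphism, and each vertex of the diagrams expressing the
axioms, is a sum of terms $X\times d(w)$ with $X$ and $w$ independent of $d$,
and so is cocontinuous in $d$. The pointwise colimit of a small diagram of
derivations therefore inherits the isomorphism, satisfies the axioms, and is a
colimit in $\Der$. In other words, $\Der\to L^*$ is cocontinuous.

Composing it with a pseudo-inverse of~\eqref{eq:tangent} gives a cocontinuous
pseudo-section of $\langle u,-\rangle$, and Proposition~\ref{prop:dual}
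applies.
\end{proof}

\subsection*{Presentations of coexponentials}

We already know how to generate 2-rigs freely and how to impose relations on
them. It remains to adjoin maps.

\begin{lem}\label{lem:adjoin}
Let $a,b\co X\to L$ be functors from a category to a 2-rig. There are a
morphism $i\co L\to L'$ and a natural transformation
$\alpha\co ia\Rightarrow ib$ such that, for every 2-rig $T$, the functor
$h\mapsto(hi,h\alpha)$ is an equivalence from $\RIG(L',T)$ to the following
category. Its objects are pairs of a morphism $g\co L\to T$ and a natural
transformation $\beta\co ga\Rightarrow gb$. Its maps are the monoidal
transformations $\theta\co g\Rightarrow g'$ with
$\theta b\circ\beta=\beta'\circ\theta a$.
\end{lem}

\begin{proof}
Let $M$ be the symmetric monoidal category with the same objects as $L$, and
with maps generated under composition and tensor product by the maps of $L$ and
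symbols $\alpha_x\co a(x)\to b(x)$ for $x\in X$. The relations say that $M$ is
symmetric monoidal, that $L\to M$ is a strict symmetric monoidal functor, and
that $\alpha$ is natural.

Given $g\in\SMCAT(L,T)$ and $\beta\co ga\Rightarrow gb$, the sets $T(gy,gz)$
satisfy these relations when $\alpha_x$ is read as $\beta_x$ and maps are
tensored using the constraints of $g$. So $g$ extends uniquely to $M$ with the
same constraints and with $\alpha\mapsto\beta$. The maps of $M$ at which a
monoidal transformation $\theta\co g\Rightarrow g'$ is natural are closed under
composition and tensor product, so $\theta$ is natural on $M$ exactly when it
is natural at each $\alpha_x$. Thus $M$ has the stated universal property in
$\SMCAT$. By~\eqref{eq:convolution}, we obtain $L'$ by imposing on $\Psh M$
that the composite $L\to M\to\Psh M$ become cocontinuous.
\end{proof}

\begin{prop}\label{prop:sufficient}
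If a 2-rig $R$ is a deformation retract in $\COC$ of a presheaf category over a
small category, then $R\rhd S$ exists for every 2-rig $S$.
\end{prop}

\begin{proof}
Put $D=R^*$. By Proposition~\ref{prop:dual}, $R\otimes T\simeq[D,T]$
pseudonaturally in $T$. Transporting the monoidal structures, we may replace
the pseudofunctor $R\otimes(-)\co\RIG\to\RIG$ by $[D,-]$, which acts on
morphisms $g$ and 2-cells $\theta$ by postcomposition, written $g_*$ and
$\theta_*$. We shall need no formula for the tensor product of $[D,T]$.

Define a \emph{premorphism} from $S$ to a 2-rig $K$ to be a cocontinuous
functor $F$ with a natural family
$\mu\co Fs\otimes Fs'\to F(s\otimes s')$ and a map $\iota\co\one\to F(\one)$,
subject to no axioms. With the natural transformations that respect $\mu$ and
$\iota$, these form a category $\Pre(S,K)$ containing $\RIG(S,K)$ as a full
subcategory. Premorphisms can be composed with morphisms $K\to K'$ by the usual
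formula for monoidal functors. We represent in turn the cocontinuous functors,
the premorphisms, and the morphisms from $S$ to $[D,T]$.

\smallskip\noindent\emph{Objects.}
A cocontinuous functor $S\to[D,T]$ is a separately cocontinuous functor
$S\times D\to T$. Impose on the free 2-rig $\Psh\Sym(S\times D)$ that the
inclusion of $S\times D$ become separately cocontinuous. This gives a 2-rig
$L_1$ and a cocontinuous $F_1\co S\to[D,L_1]$ such that $g\mapsto g_*F_1$ is an
equivalence
\begin{equation}\label{eq:objects}
\RIG(L_1,T)\ \simeq\ \COC(S,[D,T]).
\end{equation}

\smallskip\noindent\emph{Maps.}
Using the 2-rig structure of $[D,L_1]$, define
$a,b\co(S\times S\times D)+D\to L_1$ by
\begin{align*}
a(s,s',d)&=(F_1s\otimes F_1s')(d), & a(d)&=\one(d),\\
b(s,s',d)&=F_1(s\otimes s')(d), & b(d)&=F_1(\one)(d).
\end{align*}
Let $g\co L_1\to T$ be a morphism and put $F=g_*F_1$. A transformation
$\beta\co ga\Rightarrow gb$ consists of a natural family
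$g_*(F_1s\otimes F_1s')\to F(s\otimes s')$ and a map $g_*(\one)\to F(\one)$.
Composing with the invertible constraints of $g_*$ turns these bijectively into
the premorphism structures on $F$. If $\theta\co g\Rightarrow g'$ is monoidal,
then so is $\theta_*$, and hence $\theta$ respects $\beta$ and $\beta'$ exactly
when $\theta_*F_1$ is a map of premorphisms. By~\eqref{eq:objects}, the
category of pairs $(g,\beta)$ is thus equivalent to $\Pre(S,[D,T])$.
Lemma~\ref{lem:adjoin} now gives a 2-rig $L_2$ and a premorphism
$F_2\co S\to[D,L_2]$, corresponding to $(i,\alpha)$, such that
$h\mapsto h_*F_2$ is an equivalence
\begin{equation}\label{eq:maps}
\RIG(L_2,T)\ \simeq\ \Pre(S,[D,T]).
\end{equation}

\smallskip\noindent\emph{Relations.}
A premorphism is a morphism when $\mu$ and $\iota$ are invertible and the
associativity, unit, and symmetry diagrams commute. Since $h_*$ is symmetric
strong monoidal, the two legs of each such diagram for $h_*F_2$ are the images
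of those for $F_2$, precomposed with a common isomorphism. So $h_*F_2$ is a
morphism exactly when $h_*$ inverts the structure maps of $F_2$ and identifies
the two legs of each of its diagrams. Evaluated at the objects of $D$, these
conditions say that $h$ inverts certain maps of $L_2$ and identifies certain
parallel pairs. Imposing them gives $q\co L_2\to L_3$, and~\eqref{eq:maps}
restricts to an equivalence
\[
\RIG(L_3,T)\ \simeq\ \RIG(S,[D,T])\ \simeq\ \RIG(S,R\otimes T)
\]
induced by the morphism $q_*F_2$. Thus $L_3$ is the coexponential $R\rhd S$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFG}
M.~Anel, M.~Fiore, and N.~Gambino,
\emph{Symmetric 2-rigs: coexponentiability and cartesian closure},
arXiv:2607.12683, 2026.

\bibitem{BLR}
S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud,
\emph{N\'eron models}, Springer, 1990.

\bibitem{BrandenburgThesis}
M.~Brandenburg,
\emph{Tensor categorical foundations of algebraic geometry},
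PhD thesis, arXiv:1410.1716, 2014.

\bibitem{BrandenburgColim}
M.~Brandenburg,
\emph{Bicategorical colimits of tensor categories},
arXiv:2001.10123, 2020.

\bibitem{DayConv}
B.~Day,
\emph{On closed categories of functors},
Reports of the Midwest Category Seminar IV, Lecture Notes in Math.~137,
Springer, 1970, 1--38.

\bibitem{DayLoc}
B.~Day,
\emph{Note on monoidal localisation},
Bull. Austral. Math. Soc. \textbf{8} (1973), 1--16.

\bibitem{GZ}
P.~Gabriel and M.~Zisman,
\emph{Calculus of fractions and homotopy theory}, Springer, 1967.

\bibitem{HP}
M.~Hyland and J.~Power,
\emph{Pseudo-commutative monads and pseudo-closed 2-categories},
J. Pure Appl. Algebra \textbf{175} (2002), 141--185.

\bibitem{IK}
G.~B.~Im and G.~M.~Kelly,
\emph{A universal property of the convolution monoidal structure},
J. Pure Appl. Algebra \textbf{43} (1986), 75--88.

\bibitem{Kelly}
G.~M.~Kelly,
\emph{Basic concepts of enriched category theory},
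Cambridge University Press, 1982.

\bibitem{LT}
F.~Loregian and T.~Trimble,
\emph{Differential 2-rigs}, arXiv:2103.00938, 2021.

\bibitem{Niefield}
S.~B.~Niefield,
\emph{Exactness and projectivity},
Category Theory (Gummersbach, 1981), Lecture Notes in Math.~962, Springer,
1982, 221--227.

\bibitem{NW}
S.~B.~Niefield and R.~J.~Wood,
\emph{Coexponentiability and projectivity: rigs, rings, and quantales},
Theory Appl. Categ. \textbf{32} (2017), 1222--1228.

\bibitem{Ramzi}
M.~Ramzi,
\emph{Dualizability of presentable categories}, unpublished note.

\bibitem{Schappi}
D.~Sch\"appi,
\emph{Ind-abelian categories and quasi-coherent sheaves},
Math. Proc. Cambridge Philos. Soc. \textbf{157} (2014), 391--423.

\end{thebibliography}

\end{document}
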